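# Weighted $k$-Set Packing within $k/4+O(\log k)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every fixed $k\ge3$ we give a deterministic polynomial-time algorithm for weighted $k$-set packing with approximation ratio $\frac k4+\frac12\ln k+\frac34$. The best previous bounds were $\frac k4+O(k\log\log k/\log k)$ for general weights and $\frac k4+O(\sqrt k)$ for unit weights. The algorithm also applies to maximum weight independent set in graphs with no induced $K_{1,k+1}$. For these graphs it determines the integrality gap of the underlying relaxation up to an additive $O(\log k)$. The same method gives ratio $\frac k4+\sqrt k+O(\log k)$ for monotone submodular objectives, which lowers the leading constant for that problem from $1/2$ to the optimal $1/4$.

## 1. Introduction

In *weighted $k$-set packing* we are given $n$ nonempty sets, each of size at most $k$, with nonnegative rational weights. We seek a pairwise disjoint subfamily of maximum weight. The *conflict graph* joins two sets when they intersect. It has no induced $K_{1,k+1}$, and we call such graphs *$K_{1,k+1}$-free*. Packings are the independent sets of the conflict graph.

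### 1.1 Previous results

For unit weights, local search gives ratio $(k+1)/3+\varepsilon$ (Cygan [4], Fürer and Yu [6]). For general weights, Berman [2] obtained $(k+1)/2+\varepsilon$, and Thiery and Ward [16] improved the additive term. The leading constant was lowered to $0.4986$ by Neuwohner [12] and to about $0.4621$ by Singer and Thiery [14]. Taziki and Zenklusen [15] then obtained $(1-1/\sqrt3)k+O(\log k)\approx0.4226k+O(\log k)$. For $k=3$, Wang, Yu and Yu [17] obtained $3/2+\varepsilon$.

Two papers from December 2026 determined the leading constant.

* Hajiaghayi and Mittal [8] obtained $k/4+O(k\log\log k/\log k)$ for general weights and $k/4+O(\sqrt k)$ for unit weights, in time $F(k)\cdot\mathrm{poly}(n)$.
* Hu, Ma, Wu, Zhang and Chen [9] obtained $(1/4+\varepsilon)k+L(\varepsilon)$ for general weights, in time $n^{O_\varepsilon(1)}$.

Both papers also prove that ratio $(1/4-\varepsilon)k$ is NP-hard under randomized reductions for all large $k$, even with unit weights. For large $k$, therefore, only the lower-order term can still be improved.

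For a monotone submodular objective, the best ratios we know of are $(k+3)/2+\varepsilon$ by Ward [18] and $k/2+o(k)$, under more general constraints, by Singer and Thiery [14].

### 1.2 New results

For real $d\ge1$, define
$$
\rho(d)=\frac{t^2}{2t-1},\qquad\text{where } t\ge1 \text{ is the unique solution of } 2t-2\ln t-1=d .
$$

**Theorem 1.** Fix $k\ge3$ and $\varepsilon>0$. Weighted $k$-set packing has a deterministic $(\rho(k)+\varepsilon)$-approximation algorithm, and
$$
\rho(k)<\frac k4+\frac12\ln k+\frac34 .
$$
The running time is $F(k,\varepsilon)$ times a fixed polynomial in the input length. The same ratio is achievable for maximum weight independent set in $K_{1,k+1}$-free graphs, in polynomial time for fixed $k$ and $\varepsilon$.

Theorem 1 reduces the excess over $k/4$ from nearly linear to logarithmic. It also improves the best bound for unit weights. Some values of $\rho$, rounded up, are as follows.

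| $k$ | 4 | 5 | 6 | 7 | 10 | 17 | 50 | 100 |
|---|---|---|---|---|---|---|---|---|
| $\rho(k)$ | 2.22 | 2.54 | 2.85 | 3.15 | 4.03 | 5.98 | 14.69 | 27.51 |

We have $\rho(k)<k/2$ for all $k\ge6$, and $\rho(k)<(k+1)/3$ for all $k\ge17$. We do not improve the case $k=3$. As in [8], the function $F$ is very large.

**Theorem 2.** Fix $k\ge3$. Let $G$ be a $K_{1,k+1}$-free graph with vertex set $V$. Let $g:2^V\to\mathbb Z_{\ge0}$ be a monotone submodular function with $g(\emptyset)=0$, given by a value oracle. A deterministic algorithm maximizes $g$ over the independent sets of $G$ within a factor
$$
\frac k4+\sqrt k+O(\log k),
$$
in time polynomial in $|V|$ and the bit length of $g(V)$. In particular, this holds for monotone submodular $k$-set packing.

Linear functions are submodular, so the constant $1/4$ in Theorem 2 is optimal by the hardness results of [8, 9].

We also prove a version of Theorem 1 with $k$ as part of the input (Corollary 7). Finally, we show that the relaxation we round has integrality gap at least $k/4$ on $K_{1,k+1}$-free graphs (Proposition 8).

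### 1.3 Method and credit

We use the framework of Hajiaghayi and Mittal [8]. It rounds a fractional solution $x$ that is a mixture of independent sets on every small neighborhood. The rounding repeatedly selects a small independent set whose weight pays for the potential lost by deleting its neighborhood. Such a set is found by a descent through neighborhoods, and $1/4$ arises from an arithmetic–geometric mean inequality. The implementation by round-or-cut [3] and color coding [1] also follows [8].

Our potential is
$$
\sum_v w_vx_v\,f\big(x(N[v])\big).
$$
Hu et al. [9] use a potential of this form with $f(d)=1/(d+\alpha)$, and they also linearize the cost of a deletion. We choose $f$ by a differential equation, in the spirit of Shearer's bound for triangle-free graphs [13].

Both [8] and [9] repeatedly adjust the fractional solution until it is nearly stationary for the potential, and both split the weights into bounded ranges. These steps contribute to their error terms. Our main new ingredient, Lemma 4, removes the need for either step. It compares the cost of a deletion with the measure $w_vx_v|f'(x(N[v]))|$. With this choice two boundary terms cancel, and the remaining inequality holds vertex by vertex, whatever the weights are.

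For Theorem 2 we add constraints that limit how much marginal value a partial solution can destroy.

## 2. Preliminaries

We write $N[v]$ for the closed neighborhood of $v$, and $N[P]=\bigcup_{v\in P}N[v]$. For a vector $x$, we write $x(U)=\sum_{v\in U}x_v$. In a $K_{1,k+1}$-free graph, every independent set $I$ satisfies
$$
|I\cap N[P]|\le k|P|. \tag{1}
$$

### 2.1 The function $\rho$

For $t\ge1$ put
$$
\delta(t)=2t-2\ln t-1,\qquad \varphi(t)=\frac{2t-1}{t^2}.
$$
The function $\delta$ increases from $1$ to $\infty$, and $\varphi$ decreases from $1$ to $0$. Moreover,
$$
\delta'(t)=2-\frac2t=-t^2\varphi'(t),\qquad \rho(\delta(t))=\frac1{\varphi(t)}. \tag{2}
$$
If $d=\delta(t)$, then
$$
\rho(d)=\frac t2+\frac14+\frac1{4(2t-1)}=\frac{d+2}4+\frac{\ln t}2+\frac1{4(2t-1)} .
$$
Here $2t-1\ge d$. Also $t\le d+1$, because $d+1\ge2\ln(d+1)$ gives $\delta(d+1)\ge d$. Hence $\ln t<\ln d+1/d$, and
$$
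\frac d4<\rho(d)<\frac d4+\frac{\ln d}2+\frac12+\frac3{4d}. \tag{3}
$$
For $d=k\ge3$, this gives the bound stated in Theorem 1.

To check the comparisons in Section 1.2, note that $\delta(5)<6<\delta(5.2)$ and $17<\delta(11.45)$. These give $\rho(6)<3$ and $\rho(17)<6$. For $d\ge6$ we have $t>5$, so $\rho'(d)=t^2/(2t-1)^2<1/3$.

### 2.2 Profiles

A *profile* is a pair $(f,b)$ of positive functions on $[0,\infty)$ such that $f(0)\le2$ and

* **(P1)** $f(d')\ge f(d)+b(d)(d-d')$ whenever $0\le d'\le d$;
* **(P2)** $f(d)+\min\{1,d\}\,b(d)\le2\sqrt{b(d)}$ for all $d\ge0$.

One should think of $f$ as convex and of $b$ as $-f'$. By (P1), $f$ is decreasing. Taking $d'=0$ in (P1), and using $f\le2\sqrt b$ from (P2), we get
$$
d\,b(d)\le2,\qquad f(d)\le\frac{4\,b(d)}{f(d)}. \tag{4}
$$
If $(f,b)$ is a profile and $c\ge0$, then the shifted pair $(f(\cdot+c),b(\cdot+c))$ is also a profile.

Define $f_*(d)=2-d$ for $d\le1$ and $f_*(d)=1/\rho(d)$ for $d\ge1$. By (2), $f_*'(\delta(t))=-1/t^2$, so $(f_*,-f_*')$ satisfies (P2) with equality. To keep all arithmetic rational, we use a piecewise linear approximation of $f_*$.

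**Lemma 3.** For every rational $\eta>0$ there is a profile $(f,b)$ with
$$
f_*\big((1+\eta)^2d\big)\le f(d)\le f_*(d)\qquad\text{for all } d\ge0 .
$$
On each bounded interval, $f$ is piecewise linear and $b$ is piecewise constant, with finitely many pieces and with rational breakpoints and coefficients.

*Proof.* Put $t_j=(1+\eta)^j$, $d_0=1$ and $d_{j+1}=d_j+t_j^2\big(\varphi(t_j)-\varphi(t_{j+1})\big)$. On $[0,1)$ let $f(d)=2-d$ and $b(d)=1$. On $[d_j,d_{j+1})$ let
$$
f(d)=\varphi(t_j)-\frac{d-d_j}{t_j^2},\qquad b(d)=\frac1{t_j^2}.
$$
The function $f$ is positive, continuous and convex, with right derivative $-b$. This gives (P1). On $[0,1)$, (P2) holds with equality. On $[d_j,d_{j+1})$ we have $f+b\le\varphi(t_j)+t_j^{-2}=2/t_j$, which is (P2).

For $r\ge1$, let $\tau(r)$ be the largest $t_j\le r$. The function $f$ takes the value $\varphi(t)$ at the point
$$
d=1+\int_1^t\tau(r)^2\,(-\varphi'(r))\,dr .
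$$
By (2), replacing $\tau(r)$ with $r$ in this expression gives $\delta(t)$. Since $\tau(r)\le r\le(1+\eta)\tau(r)$, we get $d\le\delta(t)\le(1+\eta)^2d$. In particular $d_j\to\infty$, so $f$ is defined on all of $[0,\infty)$.

Since $f(d)=\varphi(t)=f_*(\delta(t))$ and $f_*$ is decreasing, the claimed bounds follow for $d\ge1$. For $d<1$ they are immediate. ∎

### 2.3 Parameters

In what follows we fix a profile $(f,b)$, an integer $k\ge1$ and a rational $\gamma>0$. Let $h$ be the least positive integer with
$$
(1+\gamma)^h\ge\frac{8}{f(k)},
$$
and put $s=k^h$. These constants do not depend on the instance. The algorithms use a profile from Lemma 3, or an integer shift of one.

## 3. Finding a set that pays for its neighborhood

In this section $H$ is any graph with vertex set $W$, and neighborhoods are taken in $H$. Let $x,y\in\mathbb R_{\ge0}^W$. For linear objectives we will take $y_v=w_vx_v$.

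For $X\subseteq W$, define the potential
$$
\Phi(X)=\sum_{v\in X}y_v\,f\big(x(N[v]\cap X)\big). \tag{5}
$$
Put $d_v=x(N[v])$, $f_v=f(d_v)$ and $b_v=b(d_v)$. For $U\subseteq W$, define
$$
D(U)=\Phi(W)-\Phi(W\setminus U),\qquad B(U)=\sum_{v\in U}y_vb_v,
$$
$$
\partial(U)=\sum_{v\in W\setminus U}y_vb_v\,x(N[v]\cap U).
$$
Thus $D(U)$ is the potential lost by deleting $U$.

Deleting $U$ lowers $d_v$ by $x(N[v]\cap U)$ for each remaining vertex $v$. By (P1), the term of $v$ in the potential rises by at least $y_vb_v\,x(N[v]\cap U)$. Therefore
$$
D(U)\le\sum_{v\in U}y_vf_v-\partial(U). \tag{6}
$$

The next lemma says that if $U$ is expensive to delete, then a sample from $U$ has a small neighborhood.

**Lemma 4.** Let $U\subseteq W$ and $\lambda>0$ satisfy $D(U)>\lambda B(U)$. Let $Q$ be a random subset of $U$ with $\Pr[v\in Q]=x_v$ for all $v\in U$. Then
$$
\lambda\,\mathbb E\,B(N[Q])<y(U).
$$

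*Proof.* By the union bound, $\Pr[v\in N[Q]]\le x(N[v]\cap U)$ for every $v\in W$. We use this bound for $v\notin U$, and the bound $\min\{1,d_v\}$ for $v\in U$. This gives
$$
\mathbb E\,B(N[Q])\le\sum_{v\in U}y_vb_v\min\{1,d_v\}+\partial(U).
$$
Add (6). The terms $\partial(U)$ cancel, and (P2) yields
$$
\mathbb E\,B(N[Q])+D(U)\le\sum_{v\in U}y_v\big(f_v+\min\{1,d_v\}b_v\big)\le2\sum_{v\in U}y_v\sqrt{b_v}.
$$
Multiply by $\lambda$ and use $D(U)>\lambda B(U)$ to obtain
$$
\lambda\,\mathbb E\,B(N[Q])<\sum_{v\in U}y_v\big(2\lambda\sqrt{b_v}-\lambda^2b_v\big)\le y(U).
$$
The last step uses $2z-z^2\le1$. ∎

**Lemma 5.** Let $\operatorname{val}$ be a nonnegative function on the independent sets of $H$, with $\operatorname{val}(\emptyset)=0$. Suppose that $y\ne0$, that $d_v\le k$ for all $v\in W$, and that the following hold.

* **(H1)** $y_v\le x_v\operatorname{val}(\{v\})$ for all $v\in W$.
* **(H2)** For every independent set $P$ with $1\le|P|\le s$, there is a random independent set $Q\subseteq N[P]$ such that $|Q|\le k|P|$ always, $\Pr[v\in Q]=x_v$ for all $v\in N[P]$, and $\mathbb E\operatorname{val}(Q)\ge y(N[P])$.

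Then there is an independent set $P$ with $1\le|P|\le s$ that is *cheap*, meaning that
$$
D(N[P])\le(1+\gamma)\operatorname{val}(P).
$$

*Proof.* Put $\lambda_j=\frac12(1+\gamma)^j$. We construct nonempty independent sets $P_0,P_1,\dots$ with
$$
|P_j|\le k^j\qquad\text{and}\qquad\lambda_jB(N[P_j])\le\operatorname{val}(P_j), \tag{7}
$$
and we stop at the first cheap one.

*Start.* By symmetry of adjacency, (4) and (H1),
$$
\sum_vx_vB(N[v])=\sum_uy_ub_ud_u\le2y(W)\le2\sum_vx_v\operatorname{val}(\{v\}).
$$
Since $y\ne0$, (H1) implies $x\ne0$. So some vertex $v$ has $B(N[v])\le2\operatorname{val}(\{v\})$, and $P_0=\{v\}$ satisfies (7).

*Step.* Suppose that $j<h$ and $P_j$ is not cheap. Put $U=N[P_j]$. Then
$$
D(U)>(1+\gamma)\operatorname{val}(P_j)\ge\lambda_{j+1}B(U).
$$
Let $Q$ be given by (H2) for $P_j$. By Lemma 4,
$$
\lambda_{j+1}\,\mathbb E\,B(N[Q])<y(U)\le\mathbb E\operatorname{val}(Q).
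$$
Hence some outcome $P_{j+1}$ of $Q$ satisfies $\lambda_{j+1}B(N[P_{j+1}])<\operatorname{val}(P_{j+1})$. It is nonempty because the inequality is strict, and $|P_{j+1}|\le k|P_j|$. So (7) holds for $j+1$.

*End.* Suppose that we reach $P_h$, and put $U=N[P_h]$. Since $d_v\le k$, (4) gives $f_v\le4b_v/f(k)\le\lambda_hb_v$. By (6) and (7),
$$
D(U)\le\sum_{v\in U}y_vf_v\le\lambda_hB(U)\le\operatorname{val}(P_h).
$$
So $P_h$ is cheap. ∎

This proof is constructive, and it uses (H2) for at most $h$ sets $P$.

## 4. Linear objectives

### 4.1 The relaxation and its rounding

Let $G$ be a graph with vertex set $V$, and let $n=|V|$. Let $\mathcal P$ be the family of independent sets $P$ with $1\le|P|\le s$. For $P\in\mathcal P$, let $\mathcal J_P$ be the family of independent sets $J\subseteq N[P]$ with $|J|\le k|P|$.

The neighborhood relaxation $\mathrm{LP}(k,s)$, taken from [8], has variables $x_v$ and $\mu_P(J)\ge0$. Its constraints are
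$$
\sum_{J\in\mathcal J_P}\mu_P(J)=1,\qquad \sum_{J\in\mathcal J_P:\,v\in J}\mu_P(J)=x_v\qquad(P\in\mathcal P,\ v\in N[P]). \tag{8}
$$
It has size $n^{O(ks)}$. The constraints for $P=\{v\}$ imply $x(N[v])\le k$. If $G$ is $K_{1,k+1}$-free and $O$ is independent, then $x=\mathbf 1_O$ is feasible by (1), with $\mu_P$ the point mass on $O\cap N[P]$.

**Proposition 6.** Let $G$ be any graph, let $w\ge0$, and let $(x,\mu)$ be feasible for $\mathrm{LP}(k,s)$. In polynomial time, for fixed parameters, one can find an independent set $S$ with
$$
(1+\gamma)\,w(S)\ \ge\ \sum_{v\in V}w_vx_v\,f\big(x(N[v])\big)\ \ge\ f(k)\sum_{v\in V}w_vx_v .
$$

*Proof.* Put $y_v=w_vx_v$, and define $\Phi$ on subsets of $V$ by (5). Start with $S=\emptyset$ and $W=V$. While $y(W)>0$, do the following.

1. By enumeration, find $P\in\mathcal P$ with $P\subseteq W$ and $\Phi(W)-\Phi(W\setminus N[P])\le(1+\gamma)w(P)$.
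2. Replace $S$ by $S\cup P$, and $W$ by $W\setminus N[P]$.

To see that $P$ exists, apply Lemma 5 to $H=G[W]$ with $\operatorname{val}=w$. The bound $d_v\le k$ is inherited from $G$, and (H1) holds with equality. For (H2), draw $J$ from $\mu_P$ and put $Q=J\cap W$. This set has the required size and marginals, and $\mathbb E\,w(Q)=y(N[P]\cap W)$.

The set $S$ stays independent because $W=V\setminus N[S]$ throughout. There are at most $n$ rounds, and $\Phi(W)=0$ at the end. Summing the inequalities of step 1 gives $\Phi(V)\le(1+\gamma)w(S)$, which is the first claimed inequality. The second holds because $f$ is decreasing. ∎

### 4.2 Proof of Theorem 1

Take the profile of Lemma 3. Since $\rho$ is continuous, we can choose $\eta$ and $\gamma$ small enough that
$$
R:=\frac{1+\gamma}{f(k)}\le(1+\gamma)\,\rho\big((1+\eta)^2k\big)\le\rho(k)+\varepsilon .
$$
For a $K_{1,k+1}$-free graph, maximize $w\cdot x$ over $\mathrm{LP}(k,s)$ and apply Proposition 6. The LP value is at least $\mathrm{OPT}$, so the output has weight at least $\mathrm{OPT}/R$.

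This proves the ratio for graphs and for set packing, in polynomial time for fixed $k$ and $\varepsilon$. It remains to make the degree of the polynomial independent of $k$ and $\varepsilon$ for set packing.

**Tools.** We use two standard facts [7, Chapter 6]. Let $\Pi\subseteq\mathbb R^m$ be a polytope defined by inequalities that each have encoding length at most $\ell$.

* **(E1)** Given a separation oracle for $\Pi$, one can find a point of $\Pi$ or certify that $\Pi=\emptyset$, in oracle time polynomial in $m$ and $\ell$.
* **(E2)** Given a linear optimization oracle for $\Pi$ and a rational point $z$, one can either separate $z$ from $\Pi$ or write $z$ as a convex combination of vertices of $\Pi$, in oracle-polynomial time.

We use (E1) in the *round-or-cut* form [3]. Suppose a procedure, given any rational point, either separates it from $\Pi$ or *succeeds*. Run (E1) with this procedure as the oracle, and stop at the first success. If (E1) returns a point of $\Pi$, run the procedure on that point, where it must succeed. So after polynomially many calls we have either a success or a certificate that $\Pi=\emptyset$.

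**A local optimization oracle.** Let $\mathrm{STAB}(G)$ be the convex hull of the indicator vectors of independent sets. Let $P\in\mathcal P$ and $U\subseteq N[P]$. By (1), a packing contained in $U$ covers at most $q=k^2s$ ground elements.

By [1], one can construct $2^{O(q)}\mathrm{poly}(n)$ colorings of the ground set with $q$ colors, in time of the same form, such that every set of at most $q$ elements is colored injectively by one of them. For each coloring, dynamic programming over subsets of colors finds a maximum weight subfamily of $U$ whose color sets are pairwise disjoint. Every such subfamily is a packing, and an optimal packing has this property under some coloring. Thus we can optimize any linear function over $\mathrm{STAB}(G[U])$ in time $2^{O(q)}$ times a fixed polynomial.

**The algorithm.** Scale the weights to integers. For an integer $\theta$, let
$$
\Pi_\theta=\{x\in\mathrm{STAB}(G):w\cdot x\ge\theta\}.
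$$
Given a point $x$, first test the inequalities $x\ge0$, $x(N[v])\le k$ and $w\cdot x\ge\theta$. All are valid for $\Pi_\theta$, so a violated one separates $x$.

If they all hold, run the rounding of Proposition 6, but find each cheap set by the construction in Lemma 5. Whenever that construction needs (H2) for a set $P$, put $U=N[P]\cap W$ and apply (E2) to $x|_U$ and $\mathrm{STAB}(G[U])$.

* If (E2) returns a separating inequality, it is also valid for $\mathrm{STAB}(G)$. It therefore separates $x$ from $\Pi_\theta$.
* Otherwise, the convex combination is a distribution as in (H2) with polynomial support, and the construction continues.

After at most $nh$ applications of (E2), we have either separated $x$ or found a packing of weight at least $\theta/R$. We count the latter as a success.

Round-or-cut therefore either finds a packing of weight at least $\theta/R$ or certifies that $\theta>\mathrm{OPT}$. Binary search gives an integer $\theta$ with the first outcome at $\theta$ and the second at $\theta+1$. Then $\theta\ge\mathrm{OPT}$, so the packing found has weight at least $\mathrm{OPT}/R$. ∎

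### 4.3 Two complements

The first complement uses the thinning argument of [9, Lemma 6].

**Corollary 7.** Fix an integer $L\ge3$. There is a polynomial-time algorithm, with running time independent of $k$, that for every $k\ge L$ approximates maximum weight independent set in $K_{1,k+1}$-free graphs within
$$
\Big(\frac14+\frac{2\ln L+3}{4L}\Big)k .
$$
In particular, ratio $(1/4+\varepsilon)k$ is achievable with $k$ as part of the input, for all $k$ above a threshold $O(\varepsilon^{-1}\log\varepsilon^{-1})$.

*Proof.* Choose the parameters with $L$ in place of $k$. By (3) and Lemma 3, we can ensure that $(1+\gamma)/f(L)\le L/4+\frac12\ln L+\frac34$.

Let $O$ be an optimal independent set. For $P\in\mathcal P$, place the vertices of $O\cap N[P]$ in distinct slots among $k|P|$ slots, which is possible by (1). Choose $L|P|$ slots uniformly at random. The vertices in the chosen slots form an independent set of size at most $L|P|$, and each vertex of $O\cap N[P]$ appears with probability $L/k$.

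So $x=(L/k)\mathbf 1_O$ is feasible for $\mathrm{LP}(L,s)$. Solve this LP and apply Proposition 6. ∎

The second complement shows that rounding this relaxation cannot beat $k/4$ on $K_{1,k+1}$-free graphs. It uses the conflict graph of a bounded-degree constraint system, as in Lee and Manurangsi [10].

**Proposition 8.** For all $k\ge3$ and $s\ge1$, the integrality gap of $\mathrm{LP}(k,s)$ on $K_{1,k+1}$-free graphs is at least $k/4$, even with unit weights. Hence for all sufficiently large $s$, the gap lies between $k/4$ and $k/4+\frac12\ln k+\frac34$.

*Proof.* Let $\Delta=\lceil k/2\rceil$. Let $\Gamma$ be a $\Delta$-regular graph of girth greater than $4s$, which exists by [5]. Put $\Lambda=\mathbb F_2^{E(\Gamma)}$.

For each edge $e=\{a,a'\}$ of $\Gamma$, the graph $G$ has one vertex for each labeling $\sigma:e\to\Lambda$ with $\sigma(a)+\sigma(a')=\mathbf 1_e$, where $\mathbf 1_e$ is the basis vector indexed by $e$. Two vertices of $G$ are adjacent if their labelings disagree at a common node of $\Gamma$.

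An independent set of $G$ uses each edge of $\Gamma$ at most once. Each edge of $\Gamma$ meets $2\Delta-1\le k$ edges, counting itself. So $G$ is $K_{1,k+1}$-free.

The edges used by an independent set contain no cycle, since summing the equations around a cycle $C$ would give $0=\sum_{e\in C}\mathbf 1_e$. So every independent set has fewer than $|V(\Gamma)|$ vertices.

Now let $P\in\mathcal P$, and consider the edges of $\Gamma$ that meet an edge used by $P$. They are covered by at most $2s$ nodes, so any cycle among them would have length at most $4s$. They therefore form a forest.

Give one root in each tree a uniformly random label, and propagate labels using the equations. This yields a random independent set of $G$ that contains each vertex of $N[P]$ with probability $1/|\Lambda|$. Restricting it to $N[P]$ shows that $x\equiv1/|\Lambda|$ is feasible. Its value is $|E(\Gamma)|=\Delta|V(\Gamma)|/2\ge k|V(\Gamma)|/4$.

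The upper bound follows from Proposition 6, Lemma 3 and (3). ∎

## 5. Submodular objectives: proof of Theorem 2

Write $g(A\mid T)=g(A\cup T)-g(T)$. Since $g$ is monotone and submodular, $g(v\mid T)$ is nonnegative and nonincreasing in $T$. Fix a linear order on $V$, and write $J_{<v}=\{u\in J:u<v\}$.

### 5.1 The relaxation

Take the variables and constraints (8), and add variables $y_v$ with $0\le y_v\le g(\{v\})$. For $T\subseteq V$, $P\in\mathcal P$ and $v\in N[P]$, define the linear function
$$
m^T_{P,v}=\sum_{J\in\mathcal J_P:\,v\in J}\mu_P(J)\;g(v\mid T\cup J_{<v}).
$$
Then define
$$
y^T_v=\min\Big\{y_v,\ \min_{P\in\mathcal P:\,v\in N[P]}m^T_{P,v}\Big\}.
$$
Informally, $y^T_v$ is the value still credited to $v$ after $T$ has been selected. It is nonnegative and nonincreasing in $T$.

For every $T\subseteq V$ we impose
$$
\sum_{v\in V}\big(y_v-y_v^T\big)\le g(T). \tag{9}
$$
These constraints are in the spirit of the submodular inequalities of Nemhauser and Wolsey [11].

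Each summand in (9) is a maximum of polynomially many linear functions. So (9) is equivalent to the family of linear inequalities obtained by choosing one function from each maximum. These inequalities have polynomial encoding length. For a given $T$, we can test (9) in polynomial time. If it fails, choosing the maximizing functions gives a violated linear inequality.

Let $\Pi_\theta$ be the polytope defined by all these constraints together with $y(V)\ge\theta$.

**Lemma 9.** If $\theta\le\mathrm{OPT}$, then $\Pi_\theta\ne\emptyset$.

*Proof.* Let $O$ be optimal. Take $x=\mathbf 1_O$, and let $\mu_P$ be the point mass on $O\cap N[P]$. Put $y_v=g(v\mid O_{<v})$ for $v\in O$, and $y_v=0$ otherwise. Then $y(V)=g(O)$.

For $v\in O$, submodularity shows that $y_v$ and every $m^T_{P,v}$ are at least $g(v\mid T\cup O_{<v})$. Hence
$$
y^T(V)\ge\sum_{v\in O}g(v\mid T\cup O_{<v})=g(O\cup T)-g(T)\ge y(V)-g(T).
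$$
This is (9). ∎

### 5.2 Rounding

The next lemma does not assume (9).

**Lemma 10.** Given $(x,\mu)$ satisfying (8) and any $y\ge0$, one can find in polynomial time an independent set $S$ with
$$
f(k)\,y(V)\le(1+\gamma)\,g(S)+f(0)\sum_{v\in V}\big(y_v-y_v^S\big).
$$

*Proof.* Write $\Phi(X;z)$ for the potential (5) with the vector $z$ in place of $y$. Start with $S=\emptyset$ and $W=V$. While $y^S(W)>0$, apply Lemma 5 to $G[W]$, the vectors $x$ and $y^S$, and the function $\operatorname{val}=g(\cdot\mid S)$.

We check the hypotheses. The bound $d_v\le k$ follows from (8). Condition (H1) holds because
$$
y_v^S\le m^S_{\{v\},v}\le x_v\,g(v\mid S).
$$
For (H2), draw $J$ from $\mu_P$, and put $U=N[P]\cap W$ and $Q=J\cap W$. The size and marginals of $Q$ are as required. Since $Q_{<v}\subseteq J_{<v}$,
$$
\mathbb E\,g(Q\mid S)=\mathbb E\sum_{v\in Q}g(v\mid S\cup Q_{<v})\ge\sum_{v\in U}m^S_{P,v}\ge y^S(U).
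$$

So a cheap set $P$ exists, and we find one by enumeration. Put $S'=S\cup P$ and $W'=W\setminus N[P]$. Cheapness gives
$$
\Phi(W;y^S)-\Phi(W';y^S)\le(1+\gamma)\big(g(S')-g(S)\big).
$$
Since $y^{S'}\le y^S$ and $f\le f(0)$, we also have
$$
\Phi(W';y^S)-\Phi(W';y^{S'})\le f(0)\big(y^S(V)-y^{S'}(V)\big).
$$
Continue with $S'$ and $W'$.

The process ends after at most $n$ rounds, with $S$ independent and $\Phi(W;y^S)=0$. Summing both inequalities over all rounds gives
$$
f(k)\,y^\emptyset(V)\le\Phi(V;y^\emptyset)\le(1+\gamma)g(S)+f(0)\big(y^\emptyset(V)-y^S(V)\big).
$$
Finally, add the inequality $f(k)\big(y(V)-y^\emptyset(V)\big)\le f(0)\big(y(V)-y^\emptyset(V)\big)$. ∎

### 5.3 Completing the proof

We apply round-or-cut to $\Pi_\theta$. Given a point, first test the polynomially many constraints other than (9), and return a violated one if it exists. Otherwise, compute $S$ by Lemma 10 and test (9) for the single set $T=S$.

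If this test fails, we obtain a separating inequality. If it holds, Lemma 10 gives
$$
f(k)\,\theta\le\big(1+\gamma+f(0)\big)\,g(S),
$$
and we declare success. By Lemma 9 and binary search over integers $\theta$, we obtain a polynomial-time algorithm with ratio
$$
\frac{1+\gamma+f(0)}{f(k)} .
$$

Now let $c=\lceil2\sqrt k\,\rceil$, and use the profile of Lemma 3 shifted by $c$. As $\eta$ and $\gamma$ tend to $0$, the ratio tends to $\rho(k+c)\big(1+1/\rho(c)\big)$. By (3), this is at most
$$
\Big(\frac{k+c}4+O(\log k)\Big)\Big(1+\frac4c\Big)=\frac k4+\frac c4+\frac kc+O(\log k)=\frac k4+\sqrt k+O(\log k).
$$
Choosing $\eta$ and $\gamma$ sufficiently small in terms of $k$ proves Theorem 2. ∎

## 6. Open questions

We do not know whether the term $\frac12\ln k$ in Theorem 1 can be replaced by a constant. We also do not know whether the term $\sqrt k$ in Theorem 2 is necessary.
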